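# Chiral transition in magnetic fields of arbitrary strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the chiral critical line of the weakly coupled linear sigma model with quarks in a constant magnetic field. No hierarchy is assumed between the field and the temperature, and no diagrams are resummed. On a lattice, we bound the complete partition function from above and below, keeping all meson fluctuations and the full quark determinant. The bounds meet at weak coupling and give the exact equation of state. When the quark loop is taken in the local form used in ring calculations, we also prove that the line marks a true transition at fixed small coupling and zero quark mass, with long-range order on one side and finite susceptibility on the other. We show that the resulting critical temperature increases strictly with the field for all field strengths, obeys $0<d\ln T_c/d\ln B<1/2$, and is asymptotic to a multiple of $\sqrt{eB}$.

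## I. Introduction

Strong magnetic fields are produced in noncentral heavy-ion collisions, and their effect on the chiral transition has become a standard test of our understanding of hot QCD. Lattice simulations with physical quark masses find that the field lowers the transition temperature [1]. Most effective models predict that it rises, in line with the catalysis of the condensate at zero temperature [2]. To interpret this disagreement, one must separate the predictions of a model from those of the approximation used to solve it.

The main obstacle lies in the boson sector. Near the transition the squared masses pass through zero and the loop expansion fails. Ayala, Hernández, Mizher, Rojas and Villavicencio [3] treated this problem by summing ring diagrams at high temperature. Evaluating the resulting potential numerically, they found a critical temperature that grows monotonically with the field for $qB<T^2$. Large-$N$ and functional renormalization group studies of the quark-meson model find the same trend [4], and the one-loop self-energies are now known for arbitrary $T$ and $B$ [5]. In contrast, dressing the couplings in the ring potential gives a decreasing critical temperature [6]. None of these calculations bounds the terms it omits.

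Controlled results are available without the field. At $T=B=0$, the critical mass of the weakly coupled lattice $|\phi|^4$ model is known to be given by the tadpole [7]. The usual proof that a continuous symmetry is broken rests on reflection positivity [8], which a generic magnetic flux destroys.

In this work we obtain the critical line from inequalities for the functional integral, at any ratio $eB/T^2$. We prove that the exact weak-coupling condensate, with dynamical quarks, is fixed by the massless one-loop self-energy. This extends the criterion of Dolan, Jackiw and Weinberg [9] to a magnetic background, with control of all fluctuations. For a local quark loop we prove the existence of both phases at fixed coupling. We then show analytically that the critical temperature increases for all fields. The one-loop integrals that appear are standard. The new step, to our knowledge, is the proof that they locate the transition of the interacting theory.

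The paper is laid out as follows. Section II defines the model. In Sec. III we find its exact effective potential at weak coupling. In Sec. IV we take the chiral limit at fixed coupling. In Sec. V we study the critical temperature from weak to strong fields, and Sec. VI contains our conclusions. The appendix states the published inequalities we use and supplies one technical step.

## II. The model

We consider the Euclidean Lagrangian

$$
\mathcal L=\tfrac12|D_\mu\phi|^2-\tfrac{\mu_0^2}{2}|\phi|^2+\tfrac{\lambda}{4}|\phi|^4-\lambda h\sigma+\bar\psi(\gamma_\mu D_\mu+gY)\psi,\qquad Y=\sigma+i\gamma_5\vec\tau\cdot\vec\pi .\tag{1}
$$

The field $\phi=(n,\chi)$ consists of a neutral pair $n=(\sigma,\pi_3)$ and a pair $\chi=(\pi_1,\pi_2)$ of charge $e$. The quarks have $N_c$ colors and charges $2e/3$ and $-e/3$. The source $h$ plays the role of the current quark mass. In Ref. [3] the condensing field is itself charged, so that a uniform condensate is not gauge invariant. We therefore use Eq. (1), to which the potential of Ref. [3] was transferred in Ref. [6].

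We work on a periodic lattice $\Lambda$ of $L^3\times N_\tau$ sites, with $N_\tau\ge4$ even and spacing $a=1/(TN_\tau)$. We set $a=1$ until Sec. V. The flux per plaquette, $\Phi=eBa^2\in[0,2\pi)$, is a rational multiple of $2\pi$. The size $L$ runs over the even values for which the Landau-gauge links are periodic for all charges.

Thermal and tree-level masses compete when $\mu_0^2$ is of order $\lambda$. We thus write $\mu_0^2=\lambda s$ and keep $g^2/\lambda$ fixed. After integrating out the quarks, the action is

$$
S=\tfrac12(\phi,K\phi)+\lambda\sum_x\left[\tfrac14|\phi_x|^4-\tfrac s2|\phi_x|^2-h\sigma_x\right]+W,\qquad
W=-\frac{N_c}{16}\ln\left|\det(1+gD^{-1}Y)\right| .\tag{2}
$$

Here $K\ge0$ is minus the nearest-neighbor covariant Laplacian. The operator $D$ is the naive lattice Dirac operator for the doublet, antiperiodic in time, and the factor $1/16$ compensates for its doublers. Its temporal and spatial parts anticommute, so $D^\dagger D\ge\sin^2(\pi/N_\tau)$.

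Let $G_0$ and $G_B$ be the infinite-volume diagonal elements of $K^{-1}$ for one neutral and one charged real component. Both are finite in three spatial dimensions. For $\Phi\neq0$, no nonzero field is covariantly constant around a plaquette with flux. The spectrum of $K$ on $\chi$ then starts at some $\epsilon_B>0$. The constant zero modes of $K$ therefore form a space $\mathcal N$, which is the neutral plane for $\Phi\ne0$ and all of $\mathbb R^4$ for $\Phi=0$.

We divide $\Lambda$ into blocks $\Delta$ with spatial sides between $\ell$ and $2\ell$ and full temporal extent. Let $\mathcal Pu$ be the field that equals, on each block, the average of $u$ projected onto $\mathcal N$. The Poincaré inequality and the gap $\epsilon_B$ give

$$
(u,Ku)\ge c\,\ell^{-2}\|u-\mathcal Pu\|^2 .\tag{3}
$$

The positive constants $c,C$ never depend on $L$, $\lambda$ or $\ell$. Unless stated otherwise, an arrow means an upper or lower limit $L\to\infty$, followed by $\lambda\to0$.

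The transition will be located by

$$
s_*=4G_0+2G_B+\Sigma_0,\qquad \Sigma_0=-\frac{N_cg^2}{16\lambda}\,\mathrm{tr}\,(D^\dagger D)^{-1}(x,x).\tag{4}
$$

The finite-volume value of $\Sigma_0$ converges as $L\to\infty$, and we use the same symbol for both.

We call Eq. (2) the *complete theory*. In the *local theory*, $W$ is replaced by its quadratic term at zero momentum, $\frac12\lambda\Sigma_0\sum_x|\phi_x|^2$. This is how quarks enter the meson propagators in ring calculations.

## III. Exact effective potential

This section applies to both theories.

### A. Fermions

Put $X=gD^{-1}Y$. Since $\gamma_5X\gamma_5=-X$, we have $|\det(1+X)|^2=|\det(1-X^2)|$. For any matrix $A$,

$$
|\det(1-A)|^2=\det(1-A-A^\dagger+A^\dagger A)\le\exp\left(-2\,\mathrm{Re\,tr}A+\|A\|_2^2\right),
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Moreover, $Y^\dagger Y=|\phi|^2$ and $D^{-1}$ is bounded, so $\|X^2\|_2^2\le C\lambda^2\sum_x|\phi_x|^4$.

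Define the symmetric operator $\Sigma$ by $\frac\lambda2(\phi,\Sigma\phi)=\frac{N_c}{32}\mathrm{Re\,tr}X^2$. Then

$$
W-\tfrac\lambda2(\phi,\Sigma\phi)\ge-C\lambda^2\sum_x|\phi_x|^4\tag{5}
$$

for every configuration. If $\max_x|\phi_x|\le c\lambda^{-1/2}$, then $\|X\|\le1/2$. In that case the series for $\ln(1-X^2)$ also bounds the left side of Eq. (5) above by $C\lambda^2\sum_x|\phi_x|^4$.

The kernel of $\Sigma$ decays exponentially, because $D$ has finite range and a bounded inverse. The flavor trace shows that $\Sigma$ does not mix $n$ with $\chi$. Magnetic translations show that it is translation invariant on $n$.

For a constant field $v\in\mathcal N$ we have $YD^{-1}=D^{-1}Y^\dagger$, and hence $X^2=-g^2|v|^2(D^\dagger D)^{-1}$. It follows that $\Sigma v=\Sigma_0v$. On the gapless components, the Fourier transform of $\Sigma-\Sigma_0$ is therefore $O(|k|)$. On the remaining components $K$ has a gap. Together these give

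$$
\|(\Sigma-\Sigma_0)u\|^2\le C\,(u,Ku).\tag{6}
$$

In the local theory we simply have $\Sigma=\Sigma_0$.

### B. Bosons

Let $\nu_0$ be the Gaussian measure with covariance $(K+\lambda^2)^{-1}$, and let $Z_0$ be its partition function. The small mass regulates the zero mode. Writing $S=\frac12(\phi,(K+\lambda^2)\phi)+\lambda I$, we have

$$
I=\sum_xw(\phi_x)+\tfrac12(\phi,(\Sigma-\Sigma_0)\phi)+\mathcal R,\qquad
w(\phi)=\tfrac14|\phi|^4+\tfrac12(\Sigma_0-s)|\phi|^2-h\sigma .\tag{7}
$$

By Sec. III A, $\mathcal R\ge-C\lambda\sum_x(1+|\phi_x|^4)$ always. The opposite bound, $\mathcal R\le C\lambda\sum_x(1+|\phi_x|^4)$, holds when $\max_x|\phi_x|\le c\lambda^{-1/2}$.

The Gibbs variational principle reads

$$
F\equiv-\frac{1}{\lambda|\Lambda|}\ln\frac{Z}{Z_0}=\frac1{|\Lambda|}\min_\nu\left[\frac{H(\nu|\nu_0)}{\lambda}+E_\nu I\right],\tag{8}
$$

where $H$ is the relative entropy. The minimum is attained by the true measure. By Talagrand's inequality (A1), a field with law $\nu$ can be written as

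$$
\phi=\xi+u,\qquad \xi\sim\nu_0,\qquad E\,(u,(K+\lambda^2)u)\le2H(\nu|\nu_0).\tag{9}
$$

A similar splitting into a free field and a random shift is used in Ref. [10]. We write $\langle\!\langle\cdot\rangle\!\rangle$ for the expectation of a lattice average. We also set $F_0=E(\xi,(\Sigma-\Sigma_0)\xi)/2|\Lambda|$, which is bounded and independent of $s$ and $h$.

For the massless free field in infinite volume and $v\in\mathcal N$, Wick's theorem gives

$$
U(v)\equiv E\,w(\xi_x+v)=U(0)+\tfrac14|v|^4+\tfrac12(s_*-s)|v|^2-hv_\sigma .\tag{10}
$$

The only dependence of $U(0)$ on $s$ and $h$ is the term $-s(G_0+G_B)$.

*Upper bound.* Condition $\nu_0$ on the event that every component at every site is at most $\lambda^{-1/4}$ in modulus. By Šidák's inequality (A2), the conditioned measure has $H\le C|\Lambda|e^{-c/\sqrt\lambda}$. Equation (9) then gives

$$
\langle\!\langle|u|^2\rangle\!\rangle\le C\lambda^{-2}e^{-c/\sqrt\lambda}.
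$$

The conditioned field is bounded by $2\lambda^{-1/4}$. The Cauchy–Schwarz inequality therefore shows that the polynomial terms in Eq. (7) have their Gaussian averages, up to $o(1)$ per site.

Now shift this field by $v\in\mathcal N$. Because the measure is even and $Kv=0$, the entropy rises by $\frac12\lambda^2|v|^2|\Lambda|$. The term with $\Sigma-\Sigma_0$ is unchanged, and the upper bound on $\mathcal R$ applies. Using this trial measure in Eq. (8) gives $F-F_0\le U(v)+o(1)$.

*Lower bound.* Take $\nu$ to be the true measure. For small $\lambda$ we have $I\ge\sum_x(\frac18|\phi_x|^4-C)$. The upper bound on $F$ thus implies

$$
H\le C\lambda|\Lambda|,\qquad \langle\!\langle|\phi|^4\rangle\!\rangle\le C,\qquad E(u,Ku)\le C\lambda|\Lambda| .
$$

In particular, $E\mathcal R\ge-C\lambda|\Lambda|$. Next,

$$
(\phi,(\Sigma-\Sigma_0)\phi)-(\xi,(\Sigma-\Sigma_0)\xi)=(\phi+\xi,(\Sigma-\Sigma_0)u).
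$$

By Eq. (6), the expectation of this difference is $O(\sqrt\lambda)$ per site.

It remains to bound $w$. The function $w_R=\min(w,R)$ is bounded and Lipschitz. Equation (3) gives $\langle\!\langle|u-\mathcal Pu|^2\rangle\!\rangle\le C\ell^2\lambda$, and $\mathcal Pu$ is constant on each block. Hence

$$
\langle\!\langle w(\phi)\rangle\!\rangle\ \ge\ \min_\Delta\,E\inf_{v\in\mathcal N}\frac1{|\Delta|}\sum_{x\in\Delta}w_R(\xi_x+v)-C_R\,\ell\sqrt\lambda .\tag{11}
$$

The right side involves only the free field. Let $L\to\infty$ and $\lambda\to0$, then $\ell\to\infty$, and finally $R\to\infty$. As shown in the appendix, the limit is $\min U$. Since $H\ge0$, the lower bound matches the upper one:

$$
F-F_0\ \longrightarrow\ \min_{v\in\mathcal N}U(v).\tag{12}
$$

The exact effective potential is the Legendre transform of the free energy. Up to a constant and $o(\lambda)$, it is therefore the convex envelope of $\frac\lambda4|v|^4+\frac\lambda2(s_*-s)|v|^2$. No convexity of the tree-level potential was required, so negative squared masses cause no difficulty.

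### C. Equation of state

The function $F$ is concave in $h$ and in $s$. Its derivatives therefore converge wherever the limit is differentiable. For $h>0$ this gives

$$
\langle\sigma\rangle\longrightarrow v>0,\qquad v^3+(s_*-s)v=h .\tag{13}
$$

As $h\downarrow0$, the solution tends to $v_0$, with $v_0^2=\max(s-s_*,0)$. At $h=0$, differentiation with respect to $s$ gives

$$
\langle|\phi|^2\rangle\longrightarrow 2G_0+2G_B+v_0^2 .\tag{14}
$$

Long-range order at $h=0$ is measured by $\mathcal M^2=\langle|\bar\phi|^2\rangle$, where $\bar\phi$ is the lattice average of $\phi$ projected onto $\mathcal N$. Equation (12) holds for a source along any unit vector $\hat e\in\mathcal N$. The exponential Chebyshev inequality gives

$$
\mathrm{Prob}(\hat e\cdot\bar\phi>v_0+\delta)\le\exp\{-\lambda|\Lambda|\,[h(v_0+\delta)+F(h)-F(0)]\}.
$$

For small $h>0$, and then small $\lambda$, the square bracket is bounded below by a positive number. The probability thus vanishes as $L\to\infty$. Using a finite net of directions and $\langle|\bar\phi|^4\rangle\le C$, we obtain

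$$
\limsup_{L\to\infty}\mathcal M^2\le v_0^2+o(1).\tag{15}
$$

## IV. Chiral limit

Equation (13) takes $\lambda\to0$ before $h\to0$. We now set $h=0$ from the start and keep $\lambda$ fixed. This section concerns the local theory. We write $t=s-\Sigma_0$ and $t_*=4G_0+2G_B$, so that $t-t_*=s-s_*$.

### A. Broken phase

Let $\Phi\ne0$ and $\lambda t<\epsilon_B$. Write $n_x=\rho_x(\cos\alpha_x,\sin\alpha_x)$ and integrate out $\chi$. The resulting factor $Z_\chi(\rho)$ depends only on the moduli $\rho_x$.

At fixed $\rho$, the action for $\chi$ is even and its Hessian is at least $K-\lambda t>0$. The Brascamp–Lieb inequality (A3) gives

$$
\frac{\partial\ln Z_\chi}{\partial(\rho_x^2)}=-\frac\lambda2\langle|\chi_x|^2\rangle_\rho\ \ge\ -\lambda\tilde G_B,\qquad \tilde G_B=(K-\lambda t)^{-1}(x,x),\tag{16}
$$

where $\tilde G_B$ refers to one charged component. In infinite volume, $\tilde G_B=G_B+O(\lambda)$.

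Choose $t'<t-2\tilde G_B$. Let a prime denote the model with only the two neutral components and with $t$ replaced by $t'$. The true weight of $n$ is the primed weight multiplied by

$$
\Omega(\rho)=Z_\chi(\rho)\exp\Big[\tfrac\lambda2(t-t')\sum_x\rho_x^2\Big].
$$

By Eq. (16), $\Omega$ is increasing in every $\rho_x$ once $L$ is large.

At fixed $\rho$, the angles form an XY ferromagnet with couplings $\rho_x\rho_y$. Ginibre's inequalities (A4) have two consequences. First, $\rho_x\rho_y\langle\cos(\alpha_x-\alpha_y)\rangle_\rho$ is increasing in $\rho$. Second, the mixed derivatives of $\ln Z_{XY}$ with respect to distinct moduli are nonnegative, since they are sums of means and covariances of cosines with nonnegative coefficients. The primed distribution of $\rho$ therefore satisfies the FKG inequality (A5). Arguments of this type for spin moduli appear in Ref. [11]. We conclude that

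$$
\langle n_x\cdot n_y\rangle=\frac{\langle\Omega\;n_x\cdot n_y\rangle'}{\langle\Omega\rangle'}\ \ge\ \langle n_x\cdot n_y\rangle' .\tag{17}
$$

The primed model contains no magnetic field and obeys the infrared bound (A6). Summing that bound over nonzero momenta and using Eq. (17), we find

$$
\liminf_{L\to\infty}\mathcal M^2\ \ge\ \liminf_{L\to\infty}\langle\rho^2\rangle'-2G_0 .\tag{18}
$$

To estimate $\langle\rho^2\rangle'$, integrate by parts:

$$
2=|\Lambda|^{-1}\langle(n,Kn)\rangle'-\lambda t'\langle\rho^2\rangle'+\lambda\langle\rho^4\rangle' .
$$

By (A6), the first term on the right is at most 2. Hence $t'\langle\rho^2\rangle'\le\langle\rho^4\rangle'$. Rotation invariance and (A7) give

$$
\langle\rho^4\rangle'=8\langle\sigma^2\pi_3^2\rangle'\le2(\langle\rho^2\rangle')^2 .
$$

Thus $\langle\rho^2\rangle'\ge t'/2$. Letting $t'$ increase to $t-2\tilde G_B$, we arrive at

$$
\liminf_{L\to\infty}\mathcal M^2\ \ge\ \tfrac12\left(s-\Sigma_0-4G_0-2\tilde G_B\right).\tag{19}
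$$

This inequality holds for every $\lambda$ with $\lambda t<\epsilon_B$, however large. At weak coupling it proves long-range order for $s>s_*+C\lambda$, with $s$ in any bounded interval.

The size of the condensate also follows. The argument of Sec. III applies to the primed model, with $\chi$ and the quarks deleted. It gives $\langle\rho^2\rangle'\to2G_0+\max(t'-4G_0,0)$. We insert this in Eq. (18) for any fixed $t'<t-2G_B$.

For $\Phi=0$ no comparison is needed. The infrared bound applies to all four components and gives $\mathcal M^2\ge\langle|\phi|^2\rangle-4G_0$ as $L\to\infty$. The right side increases with $s$, and its limit is given by Eq. (14).

In both cases, combining with Eq. (15) yields

$$
\mathcal M^2\longrightarrow s-s_*\qquad(s>s_*).\tag{20}
$$

### B. Symmetric phase

For $t<0$ the action is uniformly convex, and (A3) bounds the susceptibility directly. Let $0\le t<t_*$ and put $m^2=\lambda(1+t)$. For an arbitrary source $J$, consider

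$$
\nu_J\propto\exp\left[-S-\tfrac12m^2\|\phi\|^2+(J,\phi)\right].
$$

This measure does not depend on $t$. Its action has Hessian

$$
\mathcal H=K+\lambda(1+Q),\qquad Q_x=|\phi_x|^2+2\phi_x\phi_x^T .
$$

We shall show that, for any $0<\delta<t_*-t$ and small enough $\lambda$,

$$
\mathrm{Cov}_J(\phi)\le\frac1{m^2+\lambda\delta}\tag{21}
$$

uniformly in $J$ and in large $L$.

Let $p_\Delta$ be the block average of $|\phi_x|^2$. Let $\bar Q_\Delta$ be the block average of $Q_x$ restricted to $\mathcal N$, and let $q_\Delta$ be its least eigenvalue. Note that $q_\Delta\ge p_\Delta$.

*Bound on the Hessian.* On each block set $\theta=\min(1,t_*/q_\Delta)$. Then $Q\ge\theta Q$ and $\|\theta Q\|\le3|\Delta|t_*$. Split a field on the block as $u=u_0+u_1$, with $u_0=\mathcal Pu$. For $0<\varepsilon<1$, positivity of $Q$ gives

$$
(u,Qu)\ge(1-\varepsilon)\min(q_\Delta,t_*)\|u_0\|^2-3|\Delta|t_*\varepsilon^{-1}\|u_1\|^2 .
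$$

At fixed $\ell$ and $\varepsilon$, and for small $\lambda$, Eq. (3) dominates the negative term. For every configuration we thus have

$$
\mathcal H\ \ge\ \lambda\bigoplus_\Delta\left[1+(1-\varepsilon)\min(q_\Delta,t_*)\right].\tag{22}
$$

*Bound on the block average.* Condition $\nu_J$ on all fields outside $\Delta$. The conditional Hessian is $K_\Delta+\lambda(1+Q)$, where $K_\Delta$ is the Dirichlet restriction of $K$ and $\|K_\Delta^{-1}\|\le C\ell^2$. Let $\bar p$ be the conditional mean of $p_\Delta$. By (A3), the conditional variances of $p_\Delta$ and of the entries of $\bar Q_\Delta$ are at most

$$
C\ell^2\,\bar p/|\Delta|\le C\bar p/\ell .
$$

Suppose first that $\bar p\ge t_*+1$. Chebyshev's inequality then gives $q_\Delta\ge p_\Delta\ge t_*$, except with probability $C/\ell$.

Suppose next that $\bar p<t_*+1$. The mean Hessian is then at most

$$
K_\Delta+\lambda(1+3|\Delta|\bar p)\le(1+C\lambda\ell^5)K_\Delta .
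$$

The Cramér–Rao inequality (A3) bounds the conditional covariance $\mathcal C$ below by $K_\Delta^{-1}/(1+C\lambda\ell^5)$. Furthermore, $E\,Q_x\ge\mathrm{tr}\,\mathcal C_{xx}+2\,\mathcal C_{xx}$.

The diagonal elements of $K_\Delta^{-1}$ increase to $G_0$ and $G_B$ as the distance from the boundary grows. For large $\ell$, and then small $\lambda$, we therefore have $E\bar Q_\Delta\ge t_*-\varepsilon/2$. Chebyshev's inequality gives $q_\Delta\ge t_*-\varepsilon$, except with probability $C/(\ell\varepsilon^2)$.

Both cases are uniform in the exterior field and in $J$. For large $\ell$ we conclude that

$$
\nu_J(q_\Delta<t_*-\varepsilon)\le\varepsilon .\tag{23}
$$

Equations (22) and (23), together with (A3), give

$$
\mathrm{Cov}_J(\phi)\le E\,\mathcal H^{-1}\le\frac1\lambda\left[\frac1{1+(1-\varepsilon)(t_*-\varepsilon)}+\varepsilon\right].
$$

For small $\varepsilon$ this is Eq. (21).

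*Removal of the auxiliary mass.* We use Gaussian smoothing, as in Ref. [12]. Let $\varphi=\phi+\eta/m$, where $\eta$ is independent unit white noise. The action of $\varphi$ has Hessian

$$
m^2-m^4\,\mathrm{Cov}_{J=m^2\varphi}(\phi)\ \ge\ \left[\frac1{\lambda\delta}+\frac1{m^2}\right]^{-1}.
$$

Applying (A3) once more, and using $\mathrm{Cov}(\varphi)=\mathrm{Cov}(\phi)+m^{-2}$, we obtain for the original measure

$$
\mathrm{Cov}(\phi)\le\frac1{\lambda\delta}.\tag{24}
$$

The susceptibility is thus bounded uniformly in the volume. Since $\langle\phi\rangle=0$, $\mathcal M^2$ vanishes as $L\to\infty$.

The two phases are now established at fixed small coupling. On any bounded range of $s$, the passage between them is confined to an interval that shrinks to $s_*$ as $\lambda\to0$.

## V. Critical temperature

### A. Arbitrary field

Let $s_{\rm vac}$ be the value of $s_*$ at $T=B=0$. We renormalize the mass in the vacuum and define

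$$
\mu^2=\frac{\lambda}{a^2}(s-s_{\rm vac}),\qquad \Pi=\frac{\lambda}{a^2}(s_*-s_{\rm vac}),
$$

with $\mu^2>0$. In physical units the condensate of Secs. III and IV is $v_0^2=\max(\mu^2-\Pi,0)/\lambda$. At fixed $N_\tau$ and fixed $z=eB/T^2$, changing $T$ is the same as changing $s$.

The quantity $\Pi$ contains only free-field traces. After the subtraction they are ultraviolet finite, because the first local gauge-invariant term involving the field is of order $a^2B^2$. As $N_\tau\to\infty$ they take the usual proper-time form [5]:

$$
\Pi=\lambda\left[4I_b(T,0)+2I_b(T,eB)\right]+4N_cg^2\sum_{q=2e/3,\;e/3}I_f(T,qB),\tag{25}
$$

$$
I_b=\frac1{16\pi^2}\int_0^\infty\frac{d\tau}{\tau^2}\left[\vartheta_+\frac{qB\tau}{\sinh qB\tau}-1\right],\qquad
I_f=\frac1{16\pi^2}\int_0^\infty\frac{d\tau}{\tau^2}\left[1-\vartheta_-\,qB\tau\coth qB\tau\right].\tag{26}
$$

The thermal factors are

$$
\vartheta_\pm=\sum_{k\in\mathbb Z}(\pm1)^ke^{-k^2/4\tau T^2}=\sqrt{4\pi\tau}\;T\sum_ne^{-\tau\omega_{n,\pm}^2}>0,\tag{27}
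$$

where $\omega_{n,+}$ and $\omega_{n,-}$ are the boson and fermion Matsubara frequencies.

By dimensional analysis, $\Pi=T^2f(z)$. At zero field $I_b=T^2/12$ and $I_f=T^2/24$, so $f(0)=\lambda/2+N_cg^2/3$. The function $r/\sinh r$ decreases and $r\coth r$ increases. Positivity of $\vartheta_\pm$ therefore gives $f'(z)<0$ for every $z>0$.

For $T\to0$ at fixed $B>0$, both integrands in Eq. (26) become negative. Hence $f$ has exactly one zero $z_*$, which depends only on $N_cg^2/\lambda$. The condition $\Pi=\mu^2$ gives the whole critical line:

$$
\boxed{\;T_c^2=\frac{\mu^2}{f(z)},\qquad eB=\frac{\mu^2z}{f(z)},\qquad 0\le z<z_*\;}\tag{28}
$$

Both quantities increase strictly with $z$, and $eB$ covers $[0,\infty)$. Differentiation gives

$$
0<\frac{d\ln T_c}{d\ln B}=\frac12\,\frac{z|f'(z)|}{f(z)+z|f'(z)|}<\frac12\qquad\text{for all }B>0.\tag{29}
$$

For $z/2\pi$ rational, the transition temperatures of the local theory differ from Eq. (28) by a relative error that vanishes when $\lambda\to0$ and then $N_\tau\to\infty$. For any finite set of such values of $z$, they are therefore strictly ordered on a fine enough lattice at small enough nonzero coupling. In the complete theory, Eq. (28) is the line where the exact condensate of Eq. (13) vanishes as $h\downarrow0$.

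The monotonicity argument used only the positivity of the coefficients in Eq. (25). It thus also extends to all fields the leading curvature condition of the model in Ref. [3], namely $\lambda I_b(T,qB)+4N_fg^2I_f(T,qB)=\mu^2$.

### B. Weak field limit

We separate the boson zero mode in Eq. (27). Analytic continuation of the Mellin transform of $1/\sinh r$ gives

$$
\int_0^\infty\frac{dr}{r^{3/2}}\left(\frac r{\sinh r}-1\right)=2\sqrt\pi\,(1-2^{-1/2})\,\zeta(1/2).
$$

For the other modes we use $0\le1-r/\sinh r\le r^2/6$ and $0\le r\coth r-1\le r^2/3$. The resulting bounds, valid for all fields, are

$$
0\le\frac{T^2}{12}-c_1T\sqrt{qB}-I_b\le\frac{\zeta(3)(qB)^2}{384\pi^4T^2},\qquad
0\le\frac{T^2}{24}-I_f\le\frac{7\zeta(3)(qB)^2}{192\pi^4T^2},\tag{30}
$$

with $c_1=(1-2^{-1/2})|\zeta(1/2)|/4\pi\approx0.034$. With $T_0=\mu/\sqrt{f(0)}$, the critical line starts as

$$
T_c=T_0+\frac{\lambda c_1}{f(0)}\sqrt{eB}+O(eB/T_0).\tag{31}
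$$

The square-root term in Eq. (30) agrees with the Hurwitz zeta term of Ref. [3] at vanishing screened mass.

### C. Strong field limit

Equation (30) implies

$$
f(z)\ge\lambda\left[\frac12-2c_1\sqrt z-\frac{\zeta(3)z^2}{192\pi^4}\right]+\frac{N_cg^2}{3}\left[1-\frac{35\,\zeta(3)z^2}{144\pi^4}\right].
$$

Both brackets are positive at $z=18$, so $z_*>18$ for any ratio of couplings. The critical line therefore leaves the domain $eB<T^2$ of the high-temperature expansion at the finite field $eB=\mu^2/f(1)$.

Expanding $f$ about its simple zero gives

$$
T_c^2=\frac{eB}{z_*}+\frac{\mu^2}{z_*|f'(z_*)|}+O\!\left(\frac{\mu^4}{eB}\right).\tag{32}
$$

Growth as $\sqrt{eB}$ is familiar from gap-equation studies [13]. Here its coefficient is fixed by $f(z_*)=0$, with the contributions of the charged pions and of all Landau levels included.

## VI. Summary and conclusions

We have located the chiral transition of the weakly coupled linear sigma model with quarks for every magnetic field strength. For the complete theory, matching bounds on the free energy give the equation of state, Eq. (13). For the local theory, Eqs. (19), (20) and (24) establish the broken and symmetric phases at fixed coupling and zero quark mass. The critical temperature, Eq. (28), increases strictly with the field. The monotonic behavior found numerically in Ref. [3] thus holds without the ring approximation and without the restriction $qB<T^2$.

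These results have definite limits. The coupling is sent to zero before the lattice spacing, at fixed $g^2/\lambda$ and $eB/T^2$. The exchange of the chiral and weak-coupling limits is proved only for the local theory. We do not resolve the window $eB\lesssim\mu^2$, where the relative shift of $T_c$ is itself at most of order $\sqrt\lambda$. We also do not determine the order of the transition, although Eqs. (20) and (24) show that any jump of the condensate in the local theory is $o(T)$.

Within this regime, no fluctuation effect reverses the catalysis. The decrease reported in Ref. [6] therefore cannot persist at weak coupling and fixed $eB/T^2$. An account of the lattice QCD trend requires strong coupling or degrees of freedom absent from Eq. (1).

## Appendix

We use the following finite-dimensional inequalities.

**(A1)** Let $\nu_0$ be a centered Gaussian measure with covariance $A^{-1}$. For any probability measure $\nu$ there is a joint law of $\phi\sim\nu$ and $\xi\sim\nu_0$ with $E(\phi-\xi,A(\phi-\xi))\le2H(\nu|\nu_0)$ [14].

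**(A2)** For a centered Gaussian vector, $\mathrm{Prob}(|\xi_i|\le r\text{ for all }i)\ge\prod_i\mathrm{Prob}(|\xi_i|\le r)$ [15].

**(A3)** For a density $e^{-S}$ with positive definite Hessian $\mathcal H$, every smooth function $O$ obeys $\mathrm{Var}\,O\le E(\nabla O,\mathcal H^{-1}\nabla O)$ [16]. The Cramér–Rao inequality is $\mathrm{Cov}(\phi)\ge(E\mathcal H)^{-1}$.

**(A4)** In an XY model with nonnegative couplings, the variables $\cos(\alpha_x-\alpha_y)$ have nonnegative means and nonnegative covariances [17].

**(A5)** Suppose that the logarithm of a positive density on a product of intervals has nonnegative mixed second derivatives. Then increasing functions have nonnegative covariance [18].

**(A6)** Consider an action $\frac12(\phi,K\phi)$ without flux, plus a site-independent confining potential, on a torus with even sides. Each component obeys $\langle|\hat\phi(k)|^2\rangle\le1/\hat K(k)$ for $k\neq0$, with unitary Fourier normalization [8].

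**(A7)** In the two-component ferromagnetic $|\phi|^4$ model, $\langle\sigma_x^2\pi_{3,x}^2\rangle\le\langle\sigma_x^2\rangle\langle\pi_{3,x}^2\rangle$ [19].

We finally justify the limit of Eq. (11). Put

$$
A_\Delta(v)=|\Delta|^{-1}\sum_{x\in\Delta}w_R(\xi_x+v).
$$

Its infimum over $v$ is a bounded continuous function of the finitely many variables in $\Delta$. After $L\to\infty$ and $\lambda\to0$, we may therefore take $\xi$ to be the massless free field. For $\Phi\neq0$, $A_\Delta$ depends on the charged components only through their modulus, so the choice of gauge is irrelevant.

The covariance of $\xi$ tends to zero at large distance. For each $v$, the variance of $A_\Delta(v)$ thus tends to zero as $\ell\to\infty$. The Lipschitz constant of $A_\Delta$ is independent of $\ell$, so a finite net makes the convergence uniform on any ball $|v|\le r$.

For $|v|>r$, each summand equals $R$ unless $|\xi_x|>r-C_R$. The expected fraction of such sites vanishes as $r\to\infty$, uniformly in $\ell$. It follows that

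$$
\lim_{\ell\to\infty}E\inf_vA_\Delta(v)=\inf_vE\,w_R(\xi_x+v).
$$

Since $w$ grows at infinity, the infimum on the right can be restricted to a fixed ball once $R$ is large. On that ball $E\,w_R(\xi_x+v)$ increases to $U(v)$, uniformly by Dini's theorem. The limit $R\to\infty$ is therefore $\min U$.
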